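\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\def\RR{\mathbb{R}}
\def\BB{\mathbb{B}}
\def\cM{{\mathcal M}}
\def\vep{\varepsilon}

\begin{document}

\title[$h$-expansiveness rate via peak polynomials]
{Asymptotic $h$-expansiveness rate via peak polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short and elementary proof of the theorem of Burguet, Liao and Yang on the decay of the tail entropy and of the local volume growth of $C^\infty$ maps. The proof uses no semi-algebraic geometry and no reparametrization. To each orbit we attach a polynomial which peaks at that orbit, and we count separated orbits by linear independence. The constant of the Algebraic Lemma disappears from the hypotheses. As a result, the rate conjectured by Yomdin for analytic maps, first established in all dimensions by Binyamini and Novikov, follows as well.
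\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\emph{Tail entropy.}
Let $f$ be a $C^r$ self-map of a compact smooth Riemannian manifold $M$ of dimension $m$, with $1\leq r\leq\infty$. The dynamical ball $B_n(f,x,\vep)$ is the set of $y\in M$ such that $d(f^ix,f^iy)<\vep$ for $0\leq i<n$. We write $r_n(f,X,\delta)$ for the least number of balls $B_n(f,y,\delta)$ needed to cover $X\subset M$. The entropy which is invisible at scale $\vep$ is measured by the $\vep$-tail entropy \cite{Bow72,Mis76},
$$h^*(f,\vep)=\lim_{\delta\to0}\limsup_{n\to\infty}\frac1n\log\sup_{x\in M}r_n(f,B_n(f,x,\vep),\delta).$$
One calls $f$ asymptotically $h$-expansive if this quantity tends to zero with $\vep$.

\medskip
\emph{Local volume growth.}
An $l$-disk is a $C^r$ embedding $\sigma$ of a neighborhood of $[0,1]^l$ into $M$. The analogue of the $\vep$-tail entropy for the volume of disks, counted with multiplicity, is
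$$v_l^*(f,\vep)=\sup_{\sigma}\limsup_{n\to\infty}\frac1n\log\sup_{x\in M}
\int_{[0,1]^l\cap\sigma^{-1}B_n(f,x,\vep)}\|\Lambda^lD_t(f^{n-1}\circ\sigma)\|\,dt .$$

\medskip
\emph{The semi-algebraic approach.}
For $C^\infty$ maps, Yomdin \cite{Yom87} proved that $v_l^*(f,\vep)\to0$ as $\vep\to 0$, and Buzzi \cite{Buz97} proved that $h^*(f,\vep)\to0$. Burguet, Liao and Yang \cite[Theorem A]{BLY} bounded the speed of both convergences in terms of the size of the successive derivatives of $f$.

These proofs cover the part of a disk lying in a dynamical ball by charts of bounded $C^r$ size. At each step of the dynamics the charts are renewed by a parametrization theorem for semi-algebraic sets, the Algebraic Lemma of Yomdin and Gromov \cite{Gr87}. Complete proofs of this lemma are given in \cite{PW06,Bur08,KPV,BN20}. The most direct one known to us \cite{BN20} uses cell decomposition and nested inductions on the dimension and on the derivatives.

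The constant of the Algebraic Lemma enters the hypotheses of \cite{BLY}, where it is shown to be polynomial in $r$ for curves. Binyamini and Novikov \cite{BN19} obtained a polynomial bound in every dimension from their theory of complex cells. Together with \cite{BLY}, this gave the rate $\log|\log\vep|/|\log\vep|$ for analytic maps, which Yomdin \cite{Yom91} had proved for surfaces and conjectured in general.

\medskip
\emph{Peak polynomials.}
In the present paper the disk is never subdivided. Let $E\subset[0,1]^l$ be the set of parameters whose orbits stay in a given dynamical ball for $n$ steps. For each $s\in E$ we construct a polynomial of degree $O(K^n)$ which equals $1$ at $s$, and whose modulus at $t\in E$ drops as the orbit of $t$ moves away from that of $s$. After sharpening these peaks, the polynomials attached to separated orbits are linearly independent. So there are at most about $K^{ln}$ such orbits. The construction gives $K=60rA^{1/r}$, where $A$ bounds the Taylor coefficients of the rescaled map. Apart from calculus and linear algebra, the only result we use is the area formula.

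Several ingredients are borrowed. Rescaling an iterate along an orbit and comparing it with its Taylor polynomials is due to Yomdin \cite{Yom87}. The joint choice of the iterate and of the order of smoothness in terms of $\vep$ follows \cite{BLY}. Sharpening a peak with Chebyshev polynomials is classical, see for example \cite{IT90,NS94}. Bounding the size of a set by attaching independent polynomials to its points is a standard device of combinatorics \cite{Koo76,Alon09}. The inductive construction of peak polynomials along an orbit (Proposition \ref{orbit}), and its use in place of the Algebraic Lemma, appear to be new.

\section{Statements of results}

\subsection{Explicit rate for ultradifferentiable maps}

\subsubsection{Charts and weights}
Vectors carry the Euclidean norm, and derivatives carry the associated multilinear operator norm.\footnote{A bound on this norm is the same as a bound on all components in all orthonormal frames. It is also in this sense that the bounds are used in \cite{BLY}, for instance in $\|Df^p\|\leq M_0^p$.} Let $R_{inj}$ be the injectivity radius of $M$. We call $\rho\in(0,R_{inj})$ a \emph{chart radius} for $f$ if
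$$f(B(x,\rho))\subset B(f(x),R_{inj})\quad\text{for all }x\in M.$$
The maps $f_x=\exp_{f(x)}^{-1}\circ f\circ\exp_x$ are then defined on $B(0,\rho)\subset T_xM\simeq\RR^m$.

A \emph{weight} is a logarithmically convex sequence $\cM=(M_k)_{k\geq0}$ of positive numbers with $M_0\geq e$. A $C^\infty$ map $f$ belongs to $C_V^\cM(M)$ if $\|D^{k+1}f_x\|\leq M_k$ on $B(0,\rho)$ for all $k\geq0$, whenever $f(B(x,\rho))\subset B(f(x),R_{inj})$. Such a map is $M_0$-Lipschitz, so every $\rho\leq R_{inj}/M_0$ is a chart radius. We put
$$a_0=0,\qquad a_k=\frac{\log^+(M_k/M_0)}{k},\qquad G_\cM(y)=\sup\{k:\ a_k\leq y\}.$$
By logarithmic convexity the sequence $(a_k)_k$ is nondecreasing. Following \cite{BLY}, the weight is \emph{$(l,m,D)$-admissible}, for $1\leq l\leq m$ and $D>0$, if
$$a_k\geq\log k+\frac{2k\log(2^{2m+l}C_{k,l,m}k^{2l})}{Dl}\quad\text{for all }k\geq1.$$
Here $C_{k,l,m}$ is the number of charts in the Algebraic Lemma. All we need to know about it is that $C_{k,l,m}\geq1$, so that admissibility implies
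\begin{equation}\label{adm}
a_k\geq\log k+\frac kD\log(64k^4)\quad\text{for all }k\geq1.
\end{equation}

\subsubsection{Main result}

\begin{main}\label{gen}
Let $1\leq l\leq m$ and $D>0$. Let $\cM$ be a weight satisfying \eqref{adm}, for instance an $(l,m,D)$- or $(m,m,D)$-admissible weight. Then for every $f\in C_V^\cM(M)$ and every chart radius $\vep<\min(1,R_{inj}^2)$,
$$v_l^*(f,\vep)\leq\frac{(2D+1)\,l}{G_\cM(|\log\vep|/2)}\log M_0,\qquad
h^*(f,\vep)\leq\frac{(2D+1)\,m}{G_\cM(|\log\vep|/2)}\log M_0 .$$
\end{main}

This is Theorem A of \cite{BLY}, with the same constants and a weaker assumption on the weight. We have left out the trivial case $l=0$.

\begin{Rem}\label{chart}
The requirement that $\vep$ be a chart radius is automatic for $\vep\leq R_{inj}/M_0$. It is not displayed in the statement in \cite{BLY}, but the proof given there asks for more, namely $\vep M_0^p<R_{inj}$ for some $p\geq1$. Without it both inequalities are false, as we check in Section \ref{example}.
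\end{Rem}

\subsection{Explicit bound in finite smoothness}
Theorem \ref{gen} is obtained by choosing the parameters in the next statement.

\begin{main}\label{finite}
Let $f$ be a $C^r$ map with $2\leq r<\infty$, let $\rho$ be a chart radius for $f$, and let $L\geq2$. Assume that
\begin{equation}\label{hyp}
\|D^{j+1}f_x\|\leq L(2\rho)^{-j}\quad\text{on }B(0,\rho),\quad\text{for all }x\in M,\ 0\leq j<r.
\end{equation}
Then for all integers $p\geq1$ and $1\leq l\leq m$, and all $0<\vep\leq\rho L^{1-p}$,
$$v_l^*(f,\vep)\leq l\left(\frac{\log L}{r}+\frac{\log(60r)}{p}\right),\qquad
h^*(f,\vep)\leq m\left(\frac{\log L}{r}+\frac{\log(60r)}{p}\right).$$
\end{main}

Any $C^r$ map satisfies \eqref{hyp} when $L>\max(2,\|Df\|_\infty)$ and $\rho$ is small. Thus Theorem \ref{finite} contains the results of Yomdin and Buzzi quoted above. It also yields the following rate, whose earlier proof in arbitrary dimension relies on \cite{BN19}.

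\begin{maincor}\label{analytic}
Let $f$ be a $C^\infty$ map. Assume that for some chart radius $\rho_0$ and some $L\geq2$, $b\geq1$, we have $\|D^{k+1}f_x\|\leq Lb^kk^{k^2}$ on $B(0,\rho_0)$ for all $x\in M$ and $k\geq0$. This holds in particular if $M$, its metric and $f$ are analytic. Then there is a constant $C$ such that, for $1\leq l\leq m$ and all small $\vep$,
$$\max\big(v_l^*(f,\vep),\,h^*(f,\vep)\big)\leq C\,\frac{\log|\log\vep|}{|\log\vep|}.$$
\end{maincor}

\section{Counting orbits with peak polynomials}

\subsection{Peak degree}
Fix a set $E\subset\RR^l$ and a point $s\in E$. A \emph{peak polynomial} for a function $w:E\to[0,\infty)$ is a real polynomial $Q$ on $\RR^l$ such that
$$Q(s)=1\qquad\text{and}\qquad Q^2\,(1+w^2)\leq1\ \text{ on }E.$$
We denote by $\deg_sw$ the least degree of such a polynomial, with $\deg_sw=\infty$ if there is none. Note that $\deg_s0=0$, and that $v\leq w$ implies $\deg_sv\leq\deg_sw$.

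\begin{Lem}\label{rules}
Let $v,w:E\to[0,\infty)$.
\begin{enumerate}
\item[(i)] $\deg_s\max(v,w)\leq\deg_s\sqrt{v^2+w^2}\leq\deg_sv+\deg_sw$.
\item[(ii)] $\deg_s\max(w,w^r)\leq r\deg_sw$ for every integer $r\geq1$.
\item[(iii)] $\deg_s(\lambda w)\leq3\lambda\deg_sw$ for every real $\lambda\geq1$.
\item[(iv)] If $z:E\to\RR^q$ satisfies $|z|\leq1$, and $Y:\RR^l\to\RR^q$ is a polynomial map with $Y(s)=0$, then
$$\deg_s|z|\leq2\deg Y+8\deg_s|Y-z|.$$
\end{enumerate}
\end{Lem}

\begin{proof}
For (i), multiply peak polynomials for $v$ and $w$. For (ii), raise a peak polynomial for $w$ to the power $r$.

(iii) We use the inequality
\begin{equation}\label{sine}
\Big(\frac1{y^2}+\frac13\Big)\sin^2y\leq1\qquad(y>0).
\end{equation}
It is obvious for $y\geq\pi$. For $y<\pi$, Euler's product for the sine gives $(\sin y/y)^2\leq e^{-y^2/3}\leq(1+y^2/3)^{-1}$.

Let $N=\lceil\sqrt3\lambda\rceil\leq3\lambda$ and $F(X)=XU_{N-1}(X)/N$, where $U_{N-1}$ is the Chebyshev polynomial of the second kind. Then $F$ has degree $N$, $F^2$ is even, $F(0)=0$, $F(1)=1$, and
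$$F(\cos\theta)=\frac{\sin N\theta}{N\tan\theta}.$$
We claim that if $Q$ is a peak polynomial for $w$, then $F(Q)$ is one for $\lambda w$. The required inequality is clear at the points of $E$ where $Q=0$, and at those where $|Q|=1$, since $w=0$ there. At any other point, $|Q|=\cos\theta$ with $0<\theta<\pi/2$, and $w\leq\tan\theta$. As $\tan\theta\geq\theta$, we get from \eqref{sine}
$$F(Q)^2(1+\lambda^2w^2)\leq\Big(\frac1{N^2\tan^2\theta}+\frac{\lambda^2}{N^2}\Big)\sin^2N\theta
\leq\Big(\frac1{(N\theta)^2}+\frac13\Big)\sin^2N\theta\leq1.$$

(iv) Let $Q$ be a peak polynomial for $u=|Y-z|$. To see that $(1-|Y|^2)\,Q^8$ is a peak polynomial for $|z|$, it suffices to check that
$$\big|1-|Y|^2\big|\sqrt{1+|z|^2}\leq(1+u^2)^4\quad\text{on }E.$$
Where $|Y|\leq1$, we use $\sqrt{1+|z|^2}\leq1+|z|^2/2\leq1+|Y|^2+u^2$, which bounds the left side by $1+u^2$. Where $|Y|>1$, we use $|Y|\leq1+u$ and $2\sqrt2\,u\leq1+2u^2$, which bound it by $\sqrt2\,(2u+u^2)\leq1+4u^2$.
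\end{proof}

\subsection{Separated sets via linear independence}

\begin{Lem}\label{count}
Let $\Gamma:E\to\RR^q$ and $\Delta\geq1$ satisfy $\deg_s|\Gamma-\Gamma(s)|\leq\Delta$ for all $s\in E$. Then for every $0<\delta\leq1$, the set $\Gamma(E)$ is covered by at most $(19q\Delta/\delta)^l$ open balls of radius $\delta$ centered in $\Gamma(E)$.
\end{Lem}

\begin{proof}
A maximal $\delta$-separated subset of $\Gamma(E)$ gives such a cover. So it is enough to bound the cardinality of a finite set $S\subset E$ with $|\Gamma(t)-\Gamma(s)|\geq\delta$ for all distinct $s,t\in S$. By Lemma \ref{rules}(iii), for each $s\in S$ the function $3|\Gamma-\Gamma(s)|/\delta$ has a peak polynomial $Q_s$ at $s$ of degree at most $9\Delta/\delta$.

Fix $s$, and list $S$ as $t_1=s,t_2,t_3,\dots$ so that $\tau_j=|\Gamma(t_j)-\Gamma(s)|$ is nondecreasing. Let $j\geq2$. The open balls of radius $\delta/2$ around $\Gamma(t_1),\dots,\Gamma(t_j)$ are disjoint, and they lie in the ball of radius $3\tau_j/2$ around $\Gamma(s)$. Comparing volumes gives $j\leq(3\tau_j/\delta)^q$. Hence
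$$\sum_{j\geq2}Q_s(t_j)^{2q}\leq\sum_{j\geq2}\Big(\frac{\delta}{3\tau_j}\Big)^{2q}\leq\sum_{j\geq2}\frac1{j^2}<1=Q_s(s)^{2q}.$$
The matrix $(Q_s(t)^{2q})_{s,t\in S}$ is thus strictly diagonally dominant, hence invertible. It follows that the polynomials $Q_s^{2q}$, $s\in S$, are linearly independent. They have $l$ variables and degree at most $18q\Delta/\delta$, so $\sharp S\leq(1+18q\Delta/\delta)^l$.
\end{proof}

\subsection{Peak polynomials along an orbit}
Let $\BB\subset\RR^m$ be the open ball of radius $1/2$ centered at $0$.

\begin{Prop}\label{orbit}
Let $r\geq2$ and $A,c\geq1$. Let $T_0,\dots,T_{n-1}:\BB\to\RR^m$ and $\gamma_0:[0,1]^l\to\RR^m$ be $C^r$ maps with
$$\|D^jT_i\|\leq j!\,A\quad(1\leq j\leq r),\qquad\|D^r\gamma_0\|\leq r!\,c^r.$$
Put $\gamma_{i+1}=T_i\circ\gamma_i$, and let $E\subset[0,1]^l$ be a set on which $\gamma_0,\dots,\gamma_n$ all take values in $\BB$. Then the map $\Gamma(t)=(t,\gamma_0(t),\dots,\gamma_n(t))$ satisfies, for every $s\in E$,
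$$\deg_s|\Gamma-\Gamma(s)|\leq CK^n,\qquad K=60rA^{1/r},$$
where $C$ depends only on $l$, $r$ and $c$.
\end{Prop}

\begin{proof}
Fix $s\in E$ and put $z_i=\gamma_i-\gamma_i(s)$, so that $|z_i|\leq1$ on $E$. Let $P_i$ be the Taylor polynomial of order $r-1$ at $0$ of $z\mapsto T_i(\gamma_i(s)+z)-\gamma_{i+1}(s)$. Let $Y_0$ be the Taylor polynomial of order $r-1$ of $z_0$ at $s$, and let $Y_{i+1}=P_i\circ Y_i$. Then $Y_i(s)=0$ and $\deg Y_i\leq r^{i+1}$. The polynomial $Y_i$ may be far from $z_i$ on $E$, and we measure the error by
$$u_i=|Y_i-z_i|,\qquad w_i=u_i^{1/r}.$$

\emph{First step: growth of the error.}
Taylor's formula gives $|P_i(z_i)-z_{i+1}|\leq A|z_i|^r$ on $E$. The part of degree $j$ of $P_i$ comes from a $j$-linear map of norm at most $A$. Expanding it at $z_i+(Y_i-z_i)$ and using $|z_i|\leq1$, we find
$$|P_i(Y_i)-P_i(z_i)|\leq A\sum_{j=1}^{r-1}\big((1+u_i)^j-1\big)\leq(2^r-1)A\max(u_i,u_i^r).$$
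Adding these two bounds and taking $r$-th roots, we obtain
\begin{equation}\label{rec}
w_{i+1}\leq2A^{1/r}\max(w_i,w_i^r,|z_i|)\quad\text{on }E.
\end{equation}

\emph{Second step: growth of the degree.}
Let $d_i=\max(\deg_sw_i,\,2r^i)$. Items (iv) and (ii) of Lemma \ref{rules} give
\begin{equation}\label{z}
\deg_s|z_i|\leq2r^{i+1}+8\deg_s(w_i^r)\leq9rd_i.
\end{equation}
Items (iii), (i) and (ii), applied to \eqref{rec}, then give
$$\deg_sw_{i+1}\leq6A^{1/r}(rd_i+9rd_i)=Kd_i.$$
Since also $2r^{i+1}\leq Kd_i$, we have $d_{i+1}\leq Kd_i$.

\emph{Third step: conclusion.}
Item (iv) with $z=Y=(t-s)/\sqrt l$, followed by (iii), shows that the function $t\mapsto c|t-s|$ has peak degree at most $6c\sqrt l$. This function dominates $|t-s|$, and it dominates $w_0$ by Taylor's formula. So $d_i\leq6c\sqrt l\,K^i$. By (i) and \eqref{z},
$$\deg_s|\Gamma-\Gamma(s)|\leq6c\sqrt l\,\Big(1+9r\sum_{i=0}^nK^i\Big)\leq CK^n.$$
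This proves the proposition.
\end{proof}

\section{Rate of convergence for smooth maps}

\subsection{Finite smoothness: Proof of Theorem \ref{finite}}
We first bound the derivatives of the rescaled iterate, using Cauchy's method of majorants.

\begin{Lem}\label{iterate}
Under the assumptions of Theorem \ref{finite}, for every $y\in M$ the map
$$T^y(z)=(2\vep)^{-1}f_{f^{p-1}y}\circ\cdots\circ f_{fy}\circ f_y(2\vep z)$$
is defined on $\BB$ and satisfies $\|D^jT^y\|\leq j!\,L^p$ for $1\leq j\leq r$.
\end{Lem}

\begin{proof}
The map $T^y$ is a composition of $p$ maps of the form $g(z)=(2\vep)^{-1}f_x(2\vep z)$. Each of them fixes $0$ and is $L$-Lipschitz on the ball of radius $\rho/(2\vep)\geq L^{p-1}/2$. So $T^y$ is defined on $\BB$.

Let $\eta=\vep/(2\rho)\leq L^{1-p}/2$. From \eqref{hyp} and $(j+1)!\geq2^j$ we get $\|D^{j+1}g\|/(j+1)!\leq L\eta^j$ for $0\leq j<r$. In other words $\|D^jg\|\leq\phi^{(j)}(0)$ for $1\leq j\leq r$, where $\phi(X)=LX/(1-\eta X)$. The chain rule for higher derivatives has nonnegative coefficients, which do not depend on the dimension. Hence $\|D^jT^y\|$ is at most the $j$-th derivative at $0$ of the $p$-fold composition
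$$\phi\circ\cdots\circ\phi(X)=\frac{L^pX}{1-\eta(1+L+\cdots+L^{p-1})X}.$$
As $L\geq2$, we have $\eta(1+L+\cdots+L^{p-1})\leq2\eta L^{p-1}\leq1$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Fix an $l$-disk $\sigma$. Given $x\in M$ and $N\geq1$, let $n=\lfloor(N-1)/p\rfloor$ and $E=[0,1]^l\cap\sigma^{-1}B_N(f,x,\vep)$. The constants $c,C_1,C_2,C_3$ below do not depend on $x$, $N$ or $\delta$. For $t\in E$ and $0\leq i\leq n$ put
$$\gamma_i(t)=(2\vep)^{-1}\exp_{f^{ip}x}^{-1}\big(f^{ip}\sigma(t)\big)\in\BB.$$
Then $\gamma_{i+1}=T_i\circ\gamma_i$, where $T_i$ is the map $T^y$ of Lemma \ref{iterate} for $y=f^{ip}x$. We extend $\gamma_0$ to $[0,1]^l$ by multiplying its formula by $\chi(d(x,\sigma(t)))$, where $\chi$ is a fixed smooth function equal to $1$ on $[0,\vep]$ and with compact support in $[0,R_{inj})$. By compactness, $\|D^r\gamma_0\|\leq r!\,c^r$ for some $c\geq1$.

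We apply Proposition \ref{orbit} with $A=L^p$, and then Lemma \ref{count} with $q=l+m(n+1)$. For every $0<\delta\leq1$, they show that
\begin{equation}\label{cover}
\Gamma(E)\text{ is covered by at most }W_N\,\delta^{-l}\text{ balls of radius }\delta\text{ centered in }\Gamma(E),
\end{equation}
where $W_N=C_1(n+1)^l(60rL^{p/r})^{ln}$. Observe that
$$\lim_{N\to\infty}\frac1N\log W_N=l\left(\frac{\log L}r+\frac{\log(60r)}p\right).$$
The first $N$ points of the orbit of $\sigma(t)$, $t\in E$, are recovered from $\Gamma(t)$ by
\begin{equation}\label{read}
f^{ip+j}\sigma(t)=f^j\circ\exp_{f^{ip}x}\big(2\vep\gamma_i(t)\big),\qquad0\leq i\leq n,\ 0\leq j<p.
\end{equation}
The maps $z\mapsto f^j\circ\exp_y(2\vep z)$, for $y\in M$ and $0\leq j<p$, have a common Lipschitz constant $C_2$ on $\BB$.

\emph{Volume growth.}
Letting $\delta\to0$ in \eqref{cover}, we see that the $l$-dimensional Hausdorff measure of $\Gamma(E)$ is at most $C_3W_N$. The set $E$ is open in $[0,1]^l$, and $\Gamma$ is $C^1$ and injective. By \eqref{read} and the area formula,
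$$\int_E\|\Lambda^lD_t(f^{N-1}\circ\sigma)\|\,dt\leq C_2^l\int_E\|\Lambda^lD_t\Gamma\|\,dt\leq C_2^lC_3W_N.$$
This gives the bound on $v_l^*(f,\vep)$.

\emph{Tail entropy.}
By \eqref{cover} and \eqref{read}, $r_N(f,\sigma(E),C_2\delta)\leq W_N\delta^{-l}$. Take $l=m$ and sum over a fixed finite family of $m$-disks such that the sets $\sigma([0,1]^m)$ cover $M$. This gives the bound on $h^*(f,\vep)$.
\end{proof}

\subsection{Ultradifferentiable maps: Proof of Theorem \ref{gen}}
Let $k=G_\cM(|\log\vep|/2)$, which is finite by \eqref{adm}. If $k=0$ there is nothing to prove. If $k=1$, it is enough to use the bounds $v_l^*(f,\vep)\leq l\log M_0$ and $h^*(f,\vep)\leq m\log M_0$, which hold because $f$ is $M_0$-Lipschitz.

Assume $k\geq2$. Since $a_j\leq a_k\leq|\log\vep|/2$ for $j\leq k$, we have
\begin{equation}\label{weights}
M_j\leq M_0\,\vep^{-j/2}\qquad(0\leq j\leq k).
\end{equation}
From \eqref{adm} and $64k^4\geq60(k+1)$ we also get
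\begin{equation}\label{budget}
\sqrt\vep\leq\frac1k\leq\frac12\qquad\text{and}\qquad\frac{\log(60(k+1))}{|\log\vep|}\leq\frac D{2k}.
\end{equation}
We choose
$$r=k+1,\qquad L=M_0,\qquad p=\max\Big(1,\Big\lfloor\frac{|\log\vep|}{2\log M_0}\Big\rfloor\Big),\qquad\rho=\vep M_0^{p-1}.$$
If $p=1$, then $\rho=\vep$ is a chart radius by assumption, and $2\rho\leq\sqrt\vep$ by \eqref{budget}. If $p>1$, then $2\rho\leq M_0\rho\leq\sqrt\vep<R_{inj}$, so $\rho$ is again a chart radius. In both cases \eqref{weights} implies \eqref{hyp}, and Theorem \ref{finite} applies. Finally $p\geq|\log\vep|/(4\log M_0)$, so \eqref{budget} gives
$$\frac{\log L}r+\frac{\log(60r)}p\leq\Big(\frac1k+\frac{4\log(60(k+1))}{|\log\vep|}\Big)\log M_0\leq\frac{2D+1}k\log M_0.$$
Both inequalities of Theorem \ref{gen} follow. \hfill$\Box$

\subsection{Analytic maps: Proof of Corollary \ref{analytic}}
Take
$$\rho=\sqrt\vep,\qquad r=\Big\lfloor\frac{|\log\vep|}{4\log|\log\vep|}\Big\rfloor,\qquad p=\Big\lceil\frac{|\log\vep|}{2\log L}\Big\rceil.$$
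For small $\vep$ we have $r\geq2$, $\rho\leq\rho_0$ and $br^r\leq b\vep^{-1/4}\leq1/(2\rho)$, so \eqref{hyp} holds. Moreover $\vep\leq\rho L^{1-p}$. Since $1/r$ and $\log(60r)/p$ are both $O(\log|\log\vep|/|\log\vep|)$, Theorem \ref{finite} gives the result. \hfill$\Box$

\section{The condition on the charts: an example}\label{example}
We justify the last claim of Remark \ref{chart}. Let $M=\RR/\mathbb Z$ and let $\cM$ be a $(1,1,D)$-admissible weight. Fix $\vep<1/4$ such that $G_\cM(|\log\vep|/2)\geq2(2D+1)$. For an integer $N\geq3$, multiply $\cM$ by the constant which makes $M_0=N$. This changes neither the admissibility nor $G_\cM$. The map $f(x)=Nx$ is linear in the exponential charts, so it belongs to $C_V^\cM(M)$.

Let $J=\lfloor\vep N\rfloor$. The points whose first $n$ digits in base $N$ are less than $J$ form $J^n$ intervals of length $N^{-n}$, all contained in $B_n(f,0,\vep)$. Hence $v_1^*(f,\vep)$ and $h^*(f,\vep)$ are at least $\log\lfloor\vep N\rfloor$. The right sides in Theorem \ref{gen} are at most $\frac12\log N$, which is smaller when $N$ is large.

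\end{document}
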